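\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\tr}{\tilde\rho}
\newcommand{\br}{\bar\rho}
\newcommand{\tP}{\tilde P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Bh}{\dot B^{1/2}_{2,\infty}}

\title{Global Classical Solutions with Vacuum to the Three-Dimensional Isentropic Compressible Navier-Stokes Equations under a Critical Smallness Condition}
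\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Cauchy problem for the three-dimensional isentropic compressible Navier-Stokes equations has a unique global classical solution whenever a scaling invariant functional of the smooth initial data is small. The threshold depends only on the viscosities and the adiabatic exponent. The far field may be vacuum or non-vacuum, and the density may vanish and have large oscillations. The theorem contains the small energy theorem of Huang, Li and Xin, which requires a bound for the velocity in $\dot H^\beta$ with $\beta>1/2$, and its hypothesis is weaker than the later conditions on the product of the energy and the Dirichlet integral. It covers velocities that are small only in $\dot H^{1/2}$, or even in $\Bh$, and the energy may be arbitrarily large. We also show that at $\beta=1/2$ the maximum of the density can grow by an arbitrarily large factor, so that the density bound of Huang, Li and Xin fails at the endpoint.
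\end{abstract}

\section{Introduction}

We consider a viscous isentropic gas in $\R^3$, whose density $\rho\ge0$ and velocity $u$ solve
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\dv u+\na P=0.
\end{cases}
\end{equation}
Here $P=P(\rho)=a\rho^\ga$ with $a>0$ and $\ga>1$, and the viscosities are constants with
\begin{equation}\label{visc}
\mu>0,\qquad 2\mu+3\lambda\ge0.
\end{equation}
Given a constant $\tr\ge0$, we prescribe
\begin{equation}\label{ic}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)(x,t)\to(\tr,0)\quad\text{as }|x|\to\infty.
\end{equation}

Near a positive constant state, global solutions were constructed by Matsumura and Nishida \cite{MN} in Sobolev spaces, by Hoff \cite{H95} for discontinuous data, and by Danchin \cite{D} in critical Besov spaces. See \cite{CD,CMZ,GSY} for the $L^p$ theory. The critical space results require $\rho_0-\tr$ to be small in $L^\infty$, which excludes vacuum. For large data with vacuum one has the weak solutions of Lions \cite{L} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, and the local classical solutions of Cho and Kim \cite{CK}.

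Write $P_0=P(\rho_0)$, $\tP=P(\tr)$, $G(\rho)=\rho\int_{\tr}^\rho (P(s)-\tP)s^{-2}ds$, and
\[
C_0=\int_{\R^3}\Big(\frac12\rho_0|u_0|^2+G(\rho_0)\Big)dx,\qquad
D_0=\|\na u_0\|_{L^2}^2+\|P_0-\tP\|_{L^2}^2 .
\]
Huang, Li and Xin \cite{HLX} obtained global classical solutions with vacuum and large oscillations. They assume that $\rho_0\le\br$, that $\|u_0\|_{\dot H^\beta}\le M$ for some $\beta\in(1/2,1]$, and that the energy $C_0$ is small in terms of $M$, $\beta$, $\br$ and the parameters of the problem. Their solutions satisfy $\rho\le2\br$. Decay rates were found by Li and Xin \cite{LX}. Large energy is allowed in \cite{HHPZ} when $\ga$ is close to $1$.

More recent work uses conditions that respect the scaling pointed out by Lei and Xin \cite{LeiX}. For $\tr=0$, Wen \cite{W} proved global existence of strong solutions when $\br^3C_0D_0(1+\br^{3+\ga}C_0^2)$ is small, and L.~Xu and Zhong \cite{XZ1} lowered the regularity of the data. H.~Xu and Zhong \cite{HXZ} removed the last factor (with $\br=1+\|\rho_0\|_{L^\infty}$) and made the dependence on the coefficients explicit. For $\tr>0$, L.~Xu and Zhong \cite{XZ2} require $\tr^{(3-\ga)/2}(D_0+\tP C_0)$ to be small in terms of $\br/\tr$ and the coefficients. All these conditions control the velocity at two levels of regularity, one below and one above the critical space $\dot H^{1/2}$ of Fujita and Kato \cite{FK}.

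With large variations of the density, the critical level has been reached for two related systems. For the inhomogeneous incompressible equations this was done in $\dot B^{1/2}_{2,1}$ by Zhang \cite{Z}, in $\dot H^{1/2}$ by Hao, Shao, Wei and Zhang \cite{HSWZ}, and with smallness in $\Bh$ by Abidi, Gui and Zhang \cite{AGZ}. For the pressureless compressible equations without vacuum, it was done in $\dot B^{1/2}_{2,1}$ by Wang, Wu and Xu \cite{WWX}. We are not aware of such a result for \eqref{ns}. The purpose of this paper is to prove one, with vacuum and for both types of far field.

We first fix the notation. Integrals without a domain are over $\R^3$, and $\|\cdot\|_\alpha$ is the norm of $L^\alpha(\R^3)$. The weak Lebesgue space is $L^{\alpha,\infty}$. We set $D^1=\{f\in L^6:\na f\in L^2\}$ and $D^k=\{f\in L^1_{loc}:\na^kf\in L^2\}$ for $k\ge2$. Let $S_k$ be the Fourier multiplier with symbol $1_{\{|\xi|<k\}}$, and let $S=S_1$. For $0<s<1$ we use the Besov norm
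\[
\|f\|_{\dot B^s_{2,\infty}}=\sup_{k>0}k^s\|(1-S_k)f\|_2\le\|f\|_{\dot H^s}.
\]

Let $\br>0$ be an upper bound for $\rho_0$, so that $\br\ge\tr$. Define
\[
\bar t=\frac1{P(\br)},\qquad \tilde t=\frac1{\tP}\in[\bar t,\infty],\qquad
\si(t)=\min\{t,\tilde t\},\qquad h(t)=\min\big\{\br,(a\si(t))^{-1/\ga}\big\}.
\]
We call a function $p$ on $\R^3$ \emph{admissible} if
\[
p-\tP\in H^1,\qquad \|p-\tP\|_\infty+\|\na p\|_3\le\tP/2.
\]
For $t>0$, a vector field $V\in D^1$ and an admissible $p$, put
\[
\cJ_t(V,p)=\int\Big(\rho_0|u_0-V|^2+\min\big\{|P_0-p|,\si(t)|P_0-p|^2\big\}+t|\na V|^2+\frac{t}{\tr\tP}|\na p|^2\Big)dx.
\]
If $\tr=0$, only $p=0$ is admissible and the last term is omitted. We measure the data by
\begin{equation}\label{kappa}
\cK(t)=\inf_{V,p}\cJ_t(V,p),\qquad \kappa(t)=\Big(h(t)^{3/2}\,t^{-1/2}\,\cK(t)\Big)^{1/2}.
\end{equation}
The nondecreasing function $\cK$ is a variant of the $K$-functional of real interpolation. One may think of it as the part of the initial energy that can be dissipated before time $t$. Since $\si\tP\le1$, we have $\min\{|P-\tP|,\si|P-\tP|^2\}\le C(\ga)G(\rho)$. Hence the choices $(V,p)=(0,\tP)$ and $(V,p)=(u_0,\tP)$ give
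\begin{equation}\label{Ktriv}
\cK(t)\le\min\{C(\ga)C_0,\ tD_0\}.
\end{equation}

Our main result is the following.

\begin{theorem}\label{th1}
Let \eqref{visc} hold. There are positive constants $\ve_0$ and $C$, depending only on $\mu$, $\lambda$ and $\ga$, with the following property. Let the data satisfy
\begin{equation}\label{data}
0\le\rho_0\le\br,\quad C_0<\infty,\quad u_0\in D^1\cap D^3,\quad(\rho_0-\tr,P_0-\tP)\in H^3,
\end{equation}
and
\begin{equation}\label{comp}
-\mu\Delta u_0-(\mu+\lambda)\na\dv u_0+\na P_0=\rho_0g\quad\text{with }g\in D^1,\ \sqrt{\rho_0}g\in L^2.
\end{equation}
Suppose that, for some $\ve\in(0,\ve_0]$,
\begin{equation}\label{small}
\sup_{t>0}\kappa(t)\le\ve.
\end{equation}
Then \eqref{ns}, \eqref{ic} has a unique classical solution on $\R^3\times(0,\infty)$ such that, for $0<\tau<T<\infty$,
\begin{equation}\label{reg}
\begin{cases}
(\rho-\tr,P-\tP)\in C([0,T];H^3),\qquad \sqrt\rho u_t\in L^\infty(0,T;L^2),\\
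u\in C([0,T];D^1\cap D^3)\cap L^2(0,T;D^4)\cap L^\infty(\tau,T;D^4),\\
u_t\in L^\infty(0,T;D^1)\cap L^2(0,T;D^2)\cap L^\infty(\tau,T;D^2)\cap H^1(\tau,T;D^1).
\end{cases}
\end{equation}
The number $\Lambda=\int_0^{\bar t}\kappa(t)\,dt/t$ is finite, and
\begin{equation}\label{dens}
0\le\rho(x,t)\le\min\Big\{\br\, e^{C(\ve+\Lambda)},\ C\big(a\si(t)\big)^{-1/\ga}\Big\},\qquad x\in\R^3,\ t>0.
\end{equation}
Moreover,
\begin{equation}\label{lim}
\lim_{t\to\infty}\int\big(|\rho-\tr|^\alpha+\rho^{1/2}|u|^4+|\na u|^2\big)dx=0
\end{equation}
for every $\alpha\in(2,\infty)$ if $\tr>0$, and for every $\alpha\in(\ga,\infty)$ if $\tr=0$.
\end{theorem}

Condition \eqref{small} can be checked in terms of familiar norms.

\begin{corollary}\label{cor}
Let \eqref{visc}, \eqref{data} and \eqref{comp} hold. Then \eqref{small} holds, and the solution is global, in each of the following cases:
\begin{enumerate}
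\item[(i)] $\tr=0$ and $\br\|u_0\|_{\Bh}+\br\|P_0\|_{L^{3/2,\infty}}\le\ve_1(\mu,\lambda,\ga)$;
\item[(ii)] $\tr>0$ and $\|u_0\|_{\Bh}+\|\rho_0-\tr\|_{L^2+\Bh}\le\ve_2(\mu,\lambda,\ga,a,\tr,\br)$;
\item[(iii)] $\tr\ge0$ and $\br^3C_0D_0\le\ve_1(\mu,\lambda,\ga)$;
\item[(iv)] $\tr=0$, $\ga\le3$ and $a^{-1/2}\br^{(3-\ga)/2}D_0\le\ve_1(\mu,\lambda,\ga)$;
\item[(v)] $\tr=0$, $\ga>3$ and $\|u_0\|_{\dot B^{1/2+2/(\ga+1)}_{2,\infty}}+\|\rho_0\|_{L^{3(\ga+1)/2,\infty}}\le\ve_3(\mu,\lambda,\ga,a)$.
\end{enumerate}
Here $\ve_1,\ve_2,\ve_3$ are positive and depend only on the quantities shown.
\end{corollary}

The term $\Lambda$ cannot be dropped from \eqref{dens}, even for data that are small in $H^{1/2}$.

\begin{theorem}\label{th2}
Fix $\mu,\lambda,\ga,a$ and $\tr\ge0$, and let $\br=\tr+1$. For any $\eta>0$ and $A>0$ there are data satisfying all the hypotheses of Theorem \ref{th1}, with $C_0+\|u_0\|_{H^{1/2}}\le\eta$, whose global solution satisfies
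\[
\sup_{\R^3\times[0,1]}\rho>A.
\]
\end{theorem}

We compare these statements with the earlier ones.

\begin{remark}
Theorem \ref{th1} contains \cite[Theorem 1.1]{HLX}. Indeed, let $\|u_0\|_{\dot H^\beta}\le M$ with $\beta\in(1/2,1]$, and let $C_0\le1$. The choice $V=S_{1/\sqrt t}\,u_0$, $p=\tP$, together with \eqref{Ktriv}, gives $\cK(t)\le C\min\{C_0,t^\beta\}$. Here $C$ may also depend on $M,\beta,a,\tr,\br$. Hence $\sup\kappa+\Lambda\le CC_0^{(2\beta-1)/(4\beta)}$. For small $C_0$ we obtain \eqref{small}, and \eqref{dens} gives $\rho\le2\br$.

It is suggested in \cite[Remark 1.5]{HLX} that the restriction $\beta>1/2$ may be optimal. Theorem \ref{th2} shows that it is optimal for the bound $\rho\le2\br$. Corollary \ref{cor} shows that global existence nevertheless holds at $\beta=1/2$ when $M$ is small.
\end{remark}

\begin{remark}
Up to the values of the thresholds, the smallness conditions for \eqref{ns} in \cite{W,XZ1,HXZ,XZ2} all imply (iii). For \cite{XZ2}, note that $\tr^{3-\ga}(D_0+\tP C_0)^2\ge4a\tr^3C_0D_0$. The threshold in (iii) does not depend on $\br/\tr$.

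Cases (i) and (ii) are not covered by any bound on $C_0D_0$. Let $0\ne\varphi\in C_c^\infty(\{1<|x|<2\};\R^3)$, $\varphi_j=2^j\varphi(2^j\cdot)$ and $u_0=d\sum_{|j|\le n}\varphi_j$. Since $\|(1-S_k)\varphi_j\|_2\le C\min\{2^{-j/2},2^{j/2}/k\}$, we have $\|u_0\|_{\Bh}\le Cd$. Take $\rho_0=\tr$ if $\tr>0$, and $\rho_0=(1+|x/d|^2)^{-1/\ga}e^{-|x|^2/n}$ if $\tr=0$. For a fixed small $d>0$, the corollary applies for every $n$. Yet $C_0$, $D_0$, $\|u_0\|_3$ and $\|u_0\|_{\dot H^{1/2}}$ all tend to infinity with $n$. Note also that (iv) does not involve the energy, and that (v) involves neither the energy nor $\br$.
\end{remark}

\begin{remark}
We work in the regularity class of \cite{HLX}, and do not treat the less regular data of \cite{W,XZ1,HXZ,XZ2}. We do not track the dependence of $\ve_0$ on $\mu,\lambda,\ga$. Thus we do not claim to recover the results for $\ga$ near $1$ \cite{HHPZ}, nor those for highly oscillating velocities and nearly constant densities \cite{CD,CMZ,GSY}.
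\end{remark}

Let us describe the proof. In \cite{HLX} one assumes $\rho\le2\br$ and recovers this bound by integrating the effective viscous flux $F$ along particle paths. By Theorem \ref{th2}, such an argument cannot close under \eqref{small}. Each dyadic time interval may contribute $O(\ve)$ to $\int\|F\|_\infty dt$, and we have no control on the number of intervals that do.

We replace the bound $\rho\le2\br$ by two weaker facts. First, the pressure obeys a Riccati equation along particle paths, so $P\le C/\si(t)$ follows from the control of $F$ on the last dyadic interval alone. Second, the excess $(\rho-\br)_+$ is small in $L^{12}$ at the diffusive length scale, because in this norm the contributions of earlier intervals form a geometric series. These facts suffice to close Hoff's estimate \cite{H95} for the material derivative on one dyadic interval at a time. The input for that estimate is an energy inequality relative to a near minimizer in \eqref{kappa}, with the pressure truncated at height $2/t$. If $\tr>0$, sound waves matter for $t\ge\tilde t$. There we estimate the low frequencies by Duhamel's formula and show that the energy relative to them is damped.

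Several ingredients are borrowed. Splitting critical data into a finite energy part and a smoother part goes back to Calder\'on \cite{Ca}, and related decompositions are used for variable density flows in \cite{H02,Z,HSWZ,AGZ}. The relative energy is that of \cite{FJN}. Testing with $\na\Delta^{-1}$ of the density is Lions' device \cite{L}. The linear low frequency estimate is classical (see \cite{D}), and the quadratic terms are handled as in the incompressible theory in weak type spaces (see \cite{CP}).

Section \ref{sec2} gathers known results and elementary lemmas. Section \ref{sec3} contains the a priori estimates. The three results above are proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\mu,\lambda,\ga$. We write
\[
\nu=2\mu+\lambda,\qquad \dot f=f_t+u\cdot\na f,\qquad F=\nu\dv u-(P-\tP),\qquad\omega=\na\times u,
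\]
\[
Lu=\mu\Delta u+(\mu+\lambda)\na\dv u,\qquad
\fa(u,w)=\int\big(\mu\na u:\na w+(\mu+\lambda)\dv u\dv w\big)dx.
\]
By \eqref{visc}, $\mu+\lambda>0$.

We take the local theory and the higher order estimates from the literature.

\begin{lemma}[\cite{CK,HLX}]\label{local}
Under \eqref{visc}, \eqref{data} and \eqref{comp}, the problem \eqref{ns}, \eqref{ic} has a unique classical solution on a maximal interval $[0,T^*)$. It satisfies \eqref{reg} for $T<T^*$, and
\begin{equation}\label{energy}
\int\Big(\frac12\rho|u|^2+G(\rho)\Big)dx+\mu\int_0^t\|\na u\|_2^2ds\le C_0.
\end{equation}
If $T^*<\infty$, then
\begin{equation}\label{blow}
\sup_{t<T^*}\big(\|\rho\|_\infty+\|\na u\|_2\big)+\int_0^{T^*}\|\sqrt\rho\dot u\|_2^2dt=\infty.
\end{equation}
\end{lemma}

Local existence is due to \cite{CK}; see \cite[Lemma 2.1]{HLX}. The criterion \eqref{blow} is what Lemmas 3.6--3.10 and the continuation argument in Section 4 of \cite{HLX} prove (we use the numbering of the arXiv version). The smallness of $C_0$ and the $\dot H^\beta$ bound enter those proofs only through the finiteness of the left side of \eqref{blow}.

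We next record some standard facts about this solution. The momentum equation reads $\rho\dot u=Lu-\na P$. Therefore
\begin{equation}\label{weak}
\int\rho\dot u\cdot w\,dx+\fa(u,w)=\int(P-\tP)\dv w\,dx
\end{equation}
for every $w\in D^1$ with $\sqrt\rho w\in L^2$. We call such a $w$ a \emph{test field}.

Let $U\in C([0,T];D^1)$ be a $C^1$ field with $U_t\in L^\infty(0,T;L^2)$. Put $v=u-U$ and suppose that $\sqrt{\rho_0}v(0)\in L^2$. Since $\sqrt\rho\dot v\in L^\infty(0,T;L^2)$, in Lagrangian coordinates $v$ is Lipschitz in time with values in $L^2(\rho_0dx)$. So $v(t)$ is a test field, and \eqref{weak} gives
\begin{equation}\label{kin}
\frac12\frac d{dt}\int\rho|v|^2dx+\fa(u,v)=\int(P-\tP)\dv v\,dx-\int\rho(U_t+u\cdot\na U)\cdot v\,dx.
\end{equation}

\begin{lemma}[\cite{H95,HLX}]\label{hoff}
For $2\le\alpha\le6$,
\begin{equation}\label{ell}
\|\na F\|_\alpha+\|\na\omega\|_\alpha\le C\|\rho\dot u\|_\alpha,\qquad
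\|\na u\|_\alpha\le C\big(\|\dv u\|_\alpha+\|\omega\|_\alpha\big).
\end{equation}
Moreover,
\begin{equation}\label{hoff2}
\frac d{dt}\|\sqrt\rho\dot u\|_2^2+\mu\|\na\dot u\|_2^2\le C\int\big(|\na u|^4+P^2|\na u|^2\big)dx.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{ell} are the Calder\'on-Zygmund estimates for $\Delta F=\dv(\rho\dot u)$, $\mu\Delta\omega=\na\times(\rho\dot u)$ and $\Delta u=\na\dv u-\na\times\omega$.

We recall the derivation of \eqref{hoff2} to show that it uses no bound on $\rho$. We have $\rho\dot u^j=\partial_kT_{jk}$ with $T_{jk}=\mu\partial_ku^j+((\mu+\lambda)\dv u-P)\delta_{jk}$. Applying $\partial_t+\dv(u\,\cdot)$ gives
\[
\rho\ddot u^j=\partial_k\big(\dot T_{jk}+T_{jk}\dv u-T_{jl}\partial_lu^k\big)=(L\dot u)^j+\partial_kQ_{jk}.
\]
Here $|Q|\le C(|\na u|^2+P|\na u|)$, because $\dot P=-\ga P\dv u$. Multiply by $\dot u^j$, integrate, and use Young's inequality.
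\end{proof}

If $a$ is allowed to change, the problem has a two-parameter scaling group.

\begin{lemma}\label{scale}
Let $\tau,\varrho>0$ and $R=(\tau/\varrho)^{1/2}$. Then
\[
\rho^\sharp(x,t)=\varrho^{-1}\rho(Rx,\tau t),\qquad u^\sharp(x,t)=\tau R^{-1}u(Rx,\tau t)
\]
solves \eqref{ns} with $a^\sharp=a\tau\varrho^\ga$ and the same $\mu,\lambda,\ga$. Its pressure and flux are $\tau P(Rx,\tau t)$ and $\tau F(Rx,\tau t)$. With $\tr^\sharp=\tr/\varrho$ and $\br^\sharp=\br/\varrho$, one has
\[
\si^\sharp(t)=\frac{\si(\tau t)}\tau,\qquad h^\sharp(t)=\frac{h(\tau t)}\varrho,\qquad \kappa^\sharp(t)=\kappa(\tau t).
\]
\end{lemma}

\begin{proof}
Every term of the momentum equation is multiplied by $\tau R$, and both terms of the mass equation by $\tau/\varrho$. Transform $V$ like $u$ and $p$ like $P$. This preserves admissibility, and each term of $\cJ_t^\sharp$ is $\tau R^{-3}$ times the corresponding term of $\cJ_{\tau t}$. Since $\tau R^{-3}=\varrho^{3/2}\tau^{-1/2}$, the formula for $\kappa^\sharp$ follows.
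\end{proof}

For a finite $\tau\in(0,\tilde t\,]$, to \emph{normalize at $\tau$} means to apply Lemma \ref{scale} with $\varrho=h(\tau)$ and drop the superscripts. The time $\tau$ then becomes $1$, and
\begin{equation}\label{norm}
\tP\le1,\qquad h(1)=1,\qquad \si(t)=t\ \text{ and }\ h(t)\ge1\quad\text{for }0<t\le1.
\end{equation}
According as $\tau\le\bar t$ or $\tau\ge\bar t$, we are in one of the cases
\[
\text{(I)}\quad\br=1,\ \ \bar t\ge1;\qquad\qquad\text{(II)}\quad a=1,\ \ \br\ge1.
\]
If $\tr>0$, normalizing at $\tilde t$ gives $\tr=a=\tilde t=1$.

The next lemma controls the force exerted by an admissible pressure, including its action in the vacuum region.

\begin{lemma}\label{split}
Let $0<\tP\le1$ and let $p$ be admissible. Then every test field $w$ satisfies
\[
\Big|\int(p-\tP)\dv w\,dx\Big|\le2\tr^{-1/2}\|\na p\|_2\|\sqrt\rho w\|_2+C\big\|\min\{|P-p|,1\}\big\|_2\|\na w\|_2.
\]
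\end{lemma}

\begin{proof}
The left side is at most $\int|\na p||w|dx$. Where $P\ge\tP/4$ we have $\rho\ge\tr/4$, which gives the first term. Elsewhere $\min\{|P-p|,1\}\ge\tP/4$, so this region contributes at most
\[
4\tP^{-1}\|\na p\|_3\,\big\|\min\{|P-p|,1\}\big\|_2\,\|w\|_6.
\]
We conclude by $\|\na p\|_3\le\tP/2$ and Sobolev's inequality.
\end{proof}

Finally, we need some facts about frequency cutoffs. By Plancherel's theorem and Sobolev's inequality, every $f\in D^1$ satisfies
\begin{equation}\label{bern}
\|(1-S_k)f\|_2\le k^{-1}\|\na f\|_2,\qquad \|Sf\|_\infty+\|\na Sf\|_{L^2\cap L^\infty}\le C\|\na Sf\|_2.
\end{equation}
For $f\in L^2$ we define
\[
\|f\|_Z=\sup_{0<k\le1}k^{1/2}\|(1-S_k)f\|_2,\qquad\text{so that}\quad\|(1-S)f\|_2\le\|f\|_Z\le\|f\|_{L^2+\Bh}\le\|f\|_2.
\]

\begin{lemma}\label{four}
Let $f\in L^2$ and $0<k\le1$. Then
\begin{equation}\label{Z1}
\|\na S_kf\|_2\le Ck^{1/2}\|f\|_Z,\qquad\|S_kf\|_4\le Ck^{1/4}\|f\|_Z.
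\end{equation}
If $|g|\le|f|^2$ pointwise, then
\begin{equation}\label{Z2}
\|S_kg\|_2\le Ck^{1/2}\|f\|_Z^2.
\end{equation}
\end{lemma}

\begin{proof}
For $l=2^{-j}k$ with $j\ge0$, the piece $f_l=(S_l-S_{l/2})f$ satisfies $\|f_l\|_2\le Cl^{-1/2}\|f\|_Z$. Also $\|\na f_l\|_2\le l\|f_l\|_2$ and $\|f_l\|_4\le Cl^{3/4}\|f_l\|_2$. Summing over $j$ gives \eqref{Z1}.

Since $|g|\le2|S_kf|^2+2|(1-S_k)f|^2$, we can write $g=g_1+g_2$ with $\|g_1\|_2\le Ck^{1/2}\|f\|_Z^2$ and $\|g_2\|_1\le2k^{-1}\|f\|_Z^2$. Now \eqref{Z2} follows from $\|S_kg_2\|_2\le Ck^{3/2}\|g_2\|_1$.
\end{proof}

The same summation shows that
\begin{equation}\label{besov}
\|\na S_kf\|_2\le C(s)k^{1-s}\|f\|_{\dot B^s_{2,\infty}}\qquad(k>0,\ 0<s<1).
\end{equation}

\section{A priori estimates}\label{sec3}

In this section $(\rho,u)$ is the solution of Lemma \ref{local}, $0<T<T^*$, and \eqref{small} holds with $\ve\le1/2$. With $h=h(t)$ and $\si=\si(t)$, set
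\[
B(t)=h^{3/4}\si^{1/4}\Big(\|\na u(t)\|_2^2+\int_{t-\si/2}^t\|\sqrt\rho\dot u\|_2^2ds\Big)^{1/2}+\int_{t-\si/2}^t\|F\|_\infty ds,
\]
and define
\[
A_1(T)=\sup_{0<t\le T}B(t),\qquad
A_2(T)=\sup_{0<t\le\min\{T,\bar t\}}\br^{-7/8}t^{-1/8}\|(\rho-\br)_+(t)\|_{12}.
\]
These quantities are invariant under Lemma \ref{scale}. If $T<\tilde t$, we set $A_3(T)=0$. If $T\ge\tilde t$, we normalize at $\tilde t$ and set
\[
A_3(T)=\sup_{1\le t\le T}N(t),\qquad N=\|\rho-1\|_Z+\|u\|_Z+\|\na u\|_2.
\]
In this case $u\in C([0,T];L^2)$, so $N$ is continuous. This follows from \eqref{reg}, \eqref{energy} and the inequality
\begin{equation}\label{poin}
\|w\|_2^2\le4\|\sqrt\rho w\|_2^2+C|\{\rho<1/4\}|^{2/3}\|\na w\|_2^2,\qquad w\in D^1,
\end{equation}
applied to $u$ and $u_t$.

The goal of this section is the following statement.

\begin{proposition}\label{prop}
There are $\ve_0>0$ and $C_*>0$, depending only on $\mu,\lambda,\ga$, such that if $\ve\le\ve_0$ and
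\begin{equation}\label{boot}
A_1(T)+A_2(T)+A_3(T)\le\ve^{1/2},
\end{equation}
then
\begin{equation}\label{boot2}
A_1(T)+A_2(T)+A_3(T)\le C_*\ve.
\end{equation}
\end{proposition}

The proof is given at the end of the section. We begin with a bound for the pressure that does not depend on its initial size.

\begin{lemma}\label{ric}
If $A_1(T)\le1$, then $P(x,t)\le C/\si(t)$ on $\R^3\times(0,T]$.
\end{lemma}

\begin{proof}
Along a particle path, $\nu\dot P=-\ga P(P-\tP+F)$. Either $P$ vanishes identically on the path, or $y=1/P$ is positive and solves
\[
\nu y'=\ga+\ga(F-\tP)y.
\]
The integral of $|F|+\tP$ over $[t-\si(t)/2,t]$ is at most $3/2$. Variation of constants on this interval gives
\[
y(t)\ge\frac{\ga\si(t)}{2\nu}e^{-3\ga/(2\nu)}.\qedhere
\]
\end{proof}

Next comes a smoothing estimate on a time interval of fixed length. It needs no pointwise bound for the density.

\begin{lemma}\label{smooth}
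For every $K\ge1$ there is $\delta(K)\in(0,1]$, depending also on $\mu,\lambda,\ga$, with the following property. Let $I=[t_1-3/4,t_1]\subset(0,T]$ and $\eta>0$. Suppose that on $I$
\begin{equation}\label{H1}
P\le K,\qquad\tP\le K,\qquad\|(\rho-K)_+\|_{12}\le1,\qquad\|\na u\|_2\le\delta(K),
\end{equation}
and that
\begin{equation}\label{H2}
\int_I\|\na u\|_2^2dt\le\eta^2,\qquad
\Big|\int(P-\tP)\dv w\,dx\Big|\le\eta\big(\|\na w\|_2+\|\sqrt\rho w\|_2\big)
\end{equation}
for all $t\in I$ and all test fields $w$. Then
\[
\|\na u(t_1)\|_2^2+\int_{t_1-1/2}^{t_1}\big(\|\sqrt\rho\dot u\|_2^2+\|F\|_{L^6\cap L^\infty}^2\big)dt\le C(K)\eta^2.
\]
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $K$. Put
\[
y=\|\na u\|_2^2,\qquad X=\|\sqrt\rho\dot u\|_2^2,\qquad D=X+\|\na\dot u\|_2^2.
\]
Write $\rho=\min\{\rho,K\}+\theta$. The norms of $\min\{\rho,K\}\dot u$ in $L^2$ and in $L^6$ are at most $CD^{1/2}$. Since $0\le\theta\le\rho$,
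\[
\|\theta\dot u\|_{24/13}\le\|\theta\|_{12}^{1/2}\|\sqrt\rho\dot u\|_2\le D^{1/2},\qquad
\|\theta\dot u\|_4\le\|\theta\|_{12}\|\dot u\|_6\le CD^{1/2}.
\]
Thus $\|\rho\dot u\|_{L^2\cap L^4}\le CD^{1/2}$. By \eqref{ell} and Sobolev's inequality,
\begin{equation}\label{FD}
\|F\|_{L^6\cap L^\infty}^2+\|\omega\|_{L^6\cap L^\infty}^2\le CD.
\end{equation}
As $\nu|\dv u|\le|F|+K$, it follows that
\begin{equation}\label{L4}
\|\na u\|_4^4\le Cy\big(\|\dv u\|_\infty^2+\|\omega\|_\infty^2\big)\le Cy(D+1).
\end{equation}
Insert this in \eqref{hoff2} and add $\mu X$ to both sides. If $\delta(K)$ is small enough, we get
\[
X'+\frac\mu2D\le Cy+\mu X.
\]
On the other hand, \eqref{weak} and \eqref{H2} with $w=\dot u$ give $X\le C(y+\eta^2)^{1/2}D^{1/2}$. So, with $\chi=t-t_1+3/4$,
\[
(\chi^2X)'+\frac\mu2\chi^2D\le Cy+C\chi X\le\frac\mu4\chi^2D+C(y+\eta^2).
\]
Integration over $I$ yields $\int_{t_1-1/2}^{t_1}D\,dt\le C\eta^2$. In view of \eqref{FD}, it remains to bound $y(t_1)$.

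Writing $u_t=\dot u-u\cdot\na u$, integrating by parts and using \eqref{L4}, we find
\[
|y'|\le2y^{1/2}D^{1/2}+C\|\na u\|_3^3\le C\big(y+D+\|\na u\|_4^4\big)\le C(y+D).
\]
Hence $y(t_1)\le\int_{t_1-1/2}^{t_1}(2y+|y'|)dt\le C\eta^2$.
\end{proof}

We now fix $K\ge1$ so that Lemma \ref{ric} gives $P\le K$ whenever $\si(t)\ge1/4$, and we put $\delta=\delta(K)/2$. Both constants depend only on $\mu,\lambda,\ga$. The following lemma replaces the basic energy estimate.

\begin{lemma}\label{rel}
Let $A_1(T)+A_2(T)\le\delta$, and normalize at some $\tau\le\min\{T,\tilde t\}$. Suppose that $\cJ_1(V,p)\le\eta^2\le1$, and put $U=SV$. Then
\[
\sup_{0\le t\le1}\int\big(\rho|u-U|^2+\min\{|P-p|,1\}^2\big)dx+\int_0^1\|\na u\|_2^2dt\le C\eta^2.
\]
\end{lemma}

\begin{proof}
Let $v=u-U$ and $z=P-p$. By \eqref{norm} and \eqref{bern},
\begin{equation}\label{Ubd}
0\le p\le3/2,\qquad\|\na p\|_3\le1/2,\qquad\|U\|_\infty+\|\na U\|_{L^2\cap L^\infty}+\|V-U\|_{H^1}\le C\eta.
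\end{equation}

\emph{Step 1: two bounds involving the density.} We claim that $\|(\rho_0-3)_+\|_{3/2}\le C$. This is trivial in case (I). In case (II), let $1\le l\le\br$ and $t=l^{-\ga}$, so that $\si(t)=t\le1$ and $h(t)=l$. On $\{\rho_0>3l\}$, the function $P_0$ exceeds every admissible function by at least $1/t$. Hence
\[
|\{\rho_0>3l\}|\le t\cK(t)=(t/l)^{3/2}\kappa(t)^2\le l^{-3}.
\]
For $l>\br$ this set is empty, and the claim follows. Consequently
\[
\int\rho_0|V-U|^2dx\le3\|V-U\|_2^2+C\|V-U\|_6^2\le C\eta^2,
\]
and therefore
\begin{equation}\label{v0}
\int\rho_0|v(0)|^2dx\le C\eta^2.
\end{equation}

For $0<t\le1$, we have $\|(\rho-1)_+\|_{12}\le1$ in case (I), by the bound on $A_2$. In case (II) we have $\rho\le Ct^{-1/\ga}$, by Lemma \ref{ric}. In both cases \eqref{Ubd} gives
\begin{equation}\label{rU}
\|\sqrt\rho\na U\|_2^2\le C\eta^2t^{-1/\ga}.
\end{equation}

\emph{Step 2: the potential energies.} Let $\Phi=0$ on $[0,2]$ and
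\[
\Phi(P)=\frac{P^{1/\ga}}\ga\int_2^P(s-2)s^{-1-1/\ga}ds\qquad\text{for }P\ge2.
\]
Then $\Phi\in C^1$, $0\le\Phi\le P/(\ga-1)$, and $\ga P\Phi'-\Phi=(P-2)_+$. Since $\dot P=-\ga P\dv u$, we obtain
\begin{equation}\label{Phi}
\frac d{dt}\int\Phi(P)dx=-\int(P-2)_+\dv u\,dx.
\end{equation}
From $\Phi'\ge(P-2)_+/(\ga P)$ we get $(P-2)_+^2\le2\ga P\Phi$, and so
\begin{equation}\label{Phi2}
(P-2)_+\le C\big(\Phi+\Phi^{1/2}\big).
\end{equation}

Next let $\Psi(z)=z^2/(1+z^2)$. This function is comparable to $\min\{|z|,1\}^2$, and $\Psi+|\Psi'|+|z\Psi'|\le C\Psi^{1/2}$. Since $\dot z=-\ga(z+p)\dv u-u\cdot\na p$, \eqref{Ubd} gives
\begin{equation}\label{Psi}
\begin{aligned}
\frac d{dt}\int\Psi(z)dx&=\int\Big(\big(\Psi-\ga(z+p)\Psi'\big)\dv u-\Psi'u\cdot\na p\Big)dx\\
&\le C\Big(\int\Psi\,dx\Big)^{1/2}\big(\|\na u\|_2+\|u\|_6\|\na p\|_3\big)
\le C\Big(\int\Psi\,dx\Big)^{1/2}\|\na u\|_2.
\end{aligned}
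\end{equation}
Set
\[
W=\int\Big(\frac12\rho|v|^2+\Phi(P)+\Psi(z)\Big)dx.
\]
If $P>2$, then $z\ge P/4\ge1/2$. Hence $\Phi(P)+\Psi(z)\le C\min\{|z|,z^2\}$ everywhere. With \eqref{v0}, this shows that $W(0)\le C\eta^2$.

\emph{Step 3: the differential inequality.} In \eqref{kin} we decompose
\[
P-\tP=(P-2)_++\big(\min\{P,2\}-p\big)+(p-\tP).
\]
By \eqref{Phi}, \eqref{Phi2} and \eqref{Ubd},
\[
\int(P-2)_+\dv v\,dx\le-\frac d{dt}\int\Phi(P)dx+C\eta\big(W+W^{1/2}\big).
\]
The second piece is at most $\min\{|z|,2\}$ in modulus, so it contributes at most $CW^{1/2}\|\na v\|_2$. The third piece vanishes if $\tr=0$. If $\tr>0$, then $\tr^{-1/2}\|\na p\|_2\le\tP^{1/2}\eta\le\eta$, and by Lemma \ref{split} it contributes at most $CW^{1/2}(\eta+\|\na v\|_2)$.

For the convective term we write $u=v+U$ and use \eqref{rU}:
\[
\Big|\int\rho(u\cdot\na U)\cdot v\,dx\Big|\le C\eta W+C\eta^2t^{-1/(2\ga)}W^{1/2}.
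\]
Finally, $\fa(u,v)\ge\frac\mu2\|\na u\|_2^2-C\eta^2$ and $\|\na v\|_2\le\|\na u\|_2+\eta$. Adding \eqref{Psi} and using Young's inequality, we arrive at
\[
W'+\frac\mu4\|\na u\|_2^2\le CW+C\eta^2t^{-1/\ga}.
\]
Since $\ga>1$, the last term is integrable on $(0,1)$. Gronwall's inequality finishes the proof.
\end{proof}

We can now close the estimates up to the time $\tilde t$. If $\tr=0$, this covers all times.

\begin{lemma}\label{short}
If $A_1(T)+A_2(T)\le\delta$, then
\begin{equation}\label{Bk}
B(t)+\Big(\frac{h(t)}t\Big)^{1/8}\int_{t/2}^t\|F\|_{12}ds\le C\kappa(t)\qquad\text{for }0<t\le\min\{T,\tilde t\},
\end{equation}
and $A_2(T)\le C\ve$.
\end{lemma}

\begin{proof}
Both sides of \eqref{Bk} are scaling invariant, so we normalize at $t$. Given $\eta\in(\kappa(1),1]$, choose $(V,p)$ with $\cJ_1(V,p)\le\eta^2$.

On $I=[1/4,1]$ we have $P\le K$ and $\|\na u\|_2\le\sqrt2\,\delta$. Also $\|(\rho-1)_+\|_{12}\le1$ in case (I), and $\rho\le K$ in case (II). So \eqref{H1} holds. Since $|P-p|\le C$ on $I$, Lemma \ref{rel} gives $\|P-p\|_2\le C\eta$ there. By Lemmas \ref{rel} and \ref{split},
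\begin{equation}\label{H2s}
\int_{1/4}^1\|\na u\|_2^2ds\le C\eta^2,\qquad
\Big|\int(P-\tP)\dv w\,dx\Big|\le C\eta\big(\|\na w\|_2+\|\sqrt\rho w\|_2\big)\quad\text{on }[1/4,1].
\end{equation}
We apply Lemma \ref{smooth} and let $\eta\downarrow\kappa(1)$. This proves \eqref{Bk}.

To estimate $A_2$, rescale so that $\br=1$. Then $h=1$ on $(0,\bar t\,]$. Let $\theta=(\rho-1)_+$. Where $\theta>0$ we have $P\ge\tP$, and so $-\nu\dv u\le|F|$. Thus
\[
\frac d{dt}\int\theta^{12}dx=-\int\big(11\theta^{12}+12\theta^{11}\big)\dv u\,dx
\le\frac{12}\nu\|\theta\|_{12}^{11}\big(\|F\|_\infty\|\theta\|_{12}+\|F\|_{12}\big).
\]
Let $t\le\min\{T,\bar t\}$. We have $\theta(0)=0$, and $\|\theta(s)\|_{12}\le s^{1/8}$ for $s\le t$. Using \eqref{Bk} on each interval $[2^{-j-1}t,2^{-j}t]$, we conclude that
\[
\|\theta(t)\|_{12}\le\frac1\nu\int_0^t\big(s^{1/8}\|F\|_\infty+\|F\|_{12}\big)ds
\le C\ve\sum_{j\ge0}(2^{-j}t)^{1/8}\le C\ve t^{1/8}.\qedhere
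\]
\end{proof}

In the next two lemmas $\tr>0$ and $T\ge\tilde t$, and we normalize at $\tilde t$. Thus $\tr=a=\tP=\tilde t=1$, and $\si=h=1$ for $t\ge1$. We write
\[
q=\rho-1,\qquad m=\rho u.
\]
If $A_1(T)\le\delta$, then $\rho\le K$ and $P\le K$ for $t\ge1/4$, and \eqref{H1} holds on $[1/4,T]$.

\begin{lemma}\label{start}
If $A_1(1)+A_2(1)\le\delta$, then $N(1)\le C\ve$.
\end{lemma}

\begin{proof}
By \eqref{Bk}, $\|\na u(1)\|_2\le C\ve$. For each $s\ge1$, choose $(V^s,p^s)$ with $\cJ_s(V^s,p^s)\le2\ve^2s^{1/2}$. Then
\begin{equation}\label{Vs}
\|\na V^s\|_2+\|\na p^s\|_2\le C\ve s^{-1/4}.
\end{equation}
Lemma \ref{rel}, applied to $(V^1,p^1)$, shows that $|\{\rho(t)<1/4\}|\le C\ve^2$ for $0\le t\le1$. Together with \eqref{poin} at time $1$, it also gives
\[
\|u(1)-V^1\|_2\le\|u(1)-SV^1\|_2+\|\na V^1\|_2\le C\ve,\qquad\|P(1)-p^1\|_2\le C\ve.
\]
Next, $\|\sqrt{\rho_0}(V^1-V^s)\|_2\le C\ve s^{1/4}$. So \eqref{poin} at time $0$ gives $\|V^1-V^s\|_2\le C\ve s^{1/4}$. Since $|p^1-p^s|\le1$, we have
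\[
|p^1-p^s|\le\min\{|P_0-p^1|,1\}+\min\{|P_0-p^s|,1\},
\]
and hence $\|p^1-p^s\|_2\le C\ve s^{1/4}$.

Let $r^s=(p^s)^{1/\ga}\in[1/2,3/2]$. Then $|\rho-r^s|\le C|P-p^s|$ and $|\na r^s|\le C|\na p^s|$. We have shown that
\[
\|u(1)-V^s\|_2+\|q(1)-(r^s-1)\|_2\le C\ve s^{1/4}.
\]
By \eqref{bern} and \eqref{Vs},
\[
\|(1-S_k)(q,u)(1)\|_2\le C\ve\big(s^{1/4}+k^{-1}s^{-1/4}\big)\qquad(0<k\le1).
\]
The choice $s=k^{-2}$ completes the proof.
\end{proof}

\begin{lemma}\label{long}
There is $d_0=d_0(\mu,\lambda,\ga)\in(0,1]$ with the following property. Let $A_1(T)\le\delta$ and $1\le t_0\le T$, and suppose that $N\le d\le d_0$ on $[t_0,T]$. Put
\[
\ell=d^2+\sup_{t_0\le t\le T}\|S(q,m)(t)\|_Z.
\]
Then, for $t\in[t_0,T]$ and every test field $w$,
\begin{gather}
\|S(q,m)(t)\|_Z\le C\|e^{c(t-t_0)\Delta}S(q,m)(t_0)\|_Z+Cd^2\le CN(t_0)+Cd^2,\label{low}\\
\|q(t)\|_Z^2+\int_{\max\{t_0,t-1\}}^t\|\na u\|_2^2ds\le Ce^{-c(t-t_0)}N(t_0)^2+C\ell^2,\label{high}\\
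\|u\|_Z\le C\ell+\|\na u\|_2,\qquad
\Big|\int(P-1)\dv w\,dx\Big|\le C\|q\|_Z\big(\|\na w\|_2+\|\sqrt\rho w\|_2\big).\label{aux}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: low frequencies.} We have $P-1=\ga q+(\ga-1)G(\rho)$ and $u=m-qu$. So \eqref{ns} becomes
\begin{equation}\label{qm}
q_t+\dv m=0,\qquad m_t+\ga\na q-Lm=f,
\end{equation}
where
\[
f=-\dv(\rho u\otimes u)-(\ga-1)\na G(\rho)-L(qu).
\]
Since $\rho\le K$, the quantities $\rho|u|^2$, $G(\rho)$ and $|qu|$ are at most $C|(q,u)|^2$. By \eqref{Z2},
\begin{equation}\label{fq}
\|S(qu)\|_2\le CN^2,\qquad\|S_kf\|_2\le Ck^{3/2}d^2\quad(0<k\le1).
\end{equation}
In particular $\|S(q,m)\|_Z\le CN$ and $\ell\le Cd$. The first bound in \eqref{aux} follows from $u=Sm-S(qu)+(1-S)u$.

For a solution of \eqref{qm} with $f=0$, and for $|\xi|\le1$, one has
\begin{align*}
\partial_t\big(\ga|\hat q|^2+|\hat m|^2\big)&\le-2\mu|\xi|^2|\hat m|^2,\\
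\partial_t\operatorname{Re}\big(i\xi\hat q\cdot\overline{\hat m}\big)&\le|\xi|^2\big(|\hat m|^2-\ga|\hat q|^2+\nu|\hat q||\hat m|\big).
\end{align*}
Adding a small multiple of the second inequality to the first shows that the solution matrix is bounded by $Ce^{-c|\xi|^2t}$. By \eqref{fq}, the Duhamel integral of $f$ therefore has $L^2$ norm at most $Ck^{-2}k^{3/2}d^2=Ck^{-1/2}d^2$ on the shell $k/2\le|\xi|<k$. Summing over dyadic shells, we see that its low frequency part has $Z$ norm at most $Cd^2$. This proves \eqref{low}.

\emph{Step 2: the energy relative to the low frequencies.} Let
\[
r=1+Sq,\qquad U=Sm,\qquad b=\rho-r=(1-S)q,\qquad v=u-U=(1-S)u-S(qu).
\]
By \eqref{bern}, \eqref{Z1}, \eqref{qm} and \eqref{fq},
\begin{equation}\label{rUb}
\|(r-1,U)\|_{L^4\cap L^\infty}+\|\na(r,U)\|_{L^2\cap L^\infty}+\|(r_t,U_t)\|_2\le C\ell,\qquad
\|v\|_2\le\|\na u\|_2+C\ell.
\end{equation}
We choose $d_0$ so small that $1/2\le r\le3/2$ and $P(r)$ is admissible. Then $|P-P(r)|\le C|b|$, so $\|P-P(r)\|_2+\|\na P(r)\|_2\le C\|q\|_Z$. Lemma \ref{split} now gives the second bound in \eqref{aux}.

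The function $H=G(\rho)-G(r)-G'(r)b$ is comparable to $b^2$, and the mass equation gives
\[
\frac d{dt}\int H\,dx=-\int\Big((P-1)\dv u+b\,\partial_tG'(r)+\rho u\cdot\na G'(r)\Big)dx.
\]
Let $\cE=\int(\frac12\rho|v|^2+H)dx$. We add \eqref{kin} and use $\na P(r)=r\na G'(r)$ to obtain
\begin{align*}
\cE'+\fa(u,v)={}&-\int\rho(U_t+u\cdot\na U)\cdot v\,dx-\int(P-P(r))\dv U\,dx\\
&-\int\Big(b\,\partial_tG'(r)+(\rho v+bU)\cdot\na G'(r)\Big)dx.
\end{align*}
By \eqref{rUb} and $\|u\cdot\na U\|_2\le\|u\|_6\|\na U\|_3\le C\ell$, the right side is at most $C\ell\cE^{1/2}$. Hence
\begin{equation}\label{E1}
\cE'+\frac\mu2\|\na u\|_2^2\le C\ell\cE^{1/2}+C\ell^2.
\end{equation}
Also, by \eqref{rUb},
\begin{equation}\label{E2}
\cE\le C\big(\|\na u\|_2^2+\|b\|_2^2+\ell^2\big).
\end{equation}

\emph{Step 3: damping of $b$.} Let $\psi=\na\Delta^{-1}b$. Its spectrum lies in $|\xi|\ge1$, so $\|\psi\|_{H^1}\le C\|b\|_2$. Put
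\[
\mathcal I=\int m\cdot\psi\,dx=\int(m-U)\cdot\psi\,dx.
\]
From $m-U=\rho v+bU+(r-1)U$ and \eqref{rUb}, we get $\|m-U\|_2\le C\|\sqrt\rho v\|_2+C\ell$. Hence $|\mathcal I|\le C(\cE+\ell^2)$. By \eqref{ns},
\[
\mathcal I'=\int\Big((P-1)b-\nu b\dv u+\rho u\otimes u:\na\psi\Big)dx-\|\na\Delta^{-1}\dv(m-U)\|_2^2.
\]
Here $(P-P(r))b\ge r^{\ga-1}b^2$. Since $b=(1-S)b$, \eqref{bern} gives
\[
\Big|\int(P(r)-1)b\,dx\Big|\le\|\na P(r)\|_2\|b\|_2\le C\ell\|b\|_2.
\]
Moreover $\|u\|_4\le\|Su\|_4+C\|(1-S)u\|_{H^1}\le Cd$, so $\|\rho u\otimes u\|_2\le Cd^2\le C\ell$. Therefore
\begin{equation}\label{I1}
\mathcal I'\ge c\|b\|_2^2-C\|\na u\|_2^2-C\ell^2.
\end{equation}

Let $Y=\cE+\ell^2-c_1\mathcal I$ with a small constant $c_1>0$. Then $Y$ is comparable to $\cE+\ell^2$. From \eqref{E1}, \eqref{E2}, \eqref{I1} and Young's inequality,
\[
Y'+c\big(Y+\|\na u\|_2^2\big)\le C\ell^2,\qquad Y(t_0)\le C\big(N(t_0)^2+\ell^2\big).
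\]
Thus $Y(t)\le Ce^{-c(t-t_0)}N(t_0)^2+C\ell^2$. Integrating the differential inequality over $[\max\{t_0,t-1\},t]$ gives the same bound for the integral in \eqref{high}. Since $\|q\|_Z^2\le C(\ell^2+\|b\|_2^2)\le CY$, this proves \eqref{high}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Take $\ve_0^{1/2}\le\min\{\delta,d_0\}$. By Lemma \ref{short}, $A_2(T)\le C\ve$, and $B(t)\le C\ve$ for $t\le\min\{T,\tilde t\}$. This proves \eqref{boot2} if $T<\tilde t$.

If $T\ge\tilde t$, normalize at $\tilde t$ and apply Lemma \ref{long} with $t_0=1$ and $d=\ve^{1/2}$. Lemma \ref{start} and \eqref{low} give $\ell\le C\ve$. So the right side of \eqref{high} is at most $C\ve^2$.

Let $t_1\in[1,T]$. Then \eqref{H2} holds on $[t_1-3/4,t_1]$ with $\eta=C\ve$. This follows from \eqref{H2s} on the part of the interval before time $1$, and from \eqref{high} and \eqref{aux} on the rest. Lemma \ref{smooth} gives $B(t_1)\le C\ve$. Finally, \eqref{high} and \eqref{aux} give $N(t_1)\le C\ve$.
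\end{proof}

\section{Proof of the main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{th1}]
We decrease $\ve_0$ a finite number of times below, starting with $C_*\ve_0^{1/2}\le1/4$.

By \eqref{reg}, $\|(\rho-\br)_+(t)\|_{12}\le\|\rho(t)-\rho_0\|_{12}=O(t)$ as $t\to0$. So $A_1+A_2$ is continuous on $(0,T^*)$ and tends to $0$ as $T\to0$. Proposition \ref{prop} and a continuity argument give \eqref{boot2} for $T<\min\{T^*,\tilde t\}$. If $\tilde t<T^*$, then continuity and Lemma \ref{start} show that \eqref{boot} holds at $T=\tilde t$. Since $A_3$ is continuous on $[\tilde t,T^*)$, the continuity argument goes on. Thus \eqref{boot2} holds for all $T<T^*$.

\emph{The density bound.} The second bound in \eqref{dens} is Lemma \ref{ric}. By \eqref{Ktriv}, $\kappa(t)^2\le\br^{3/2}D_0t^{1/2}$, so $\Lambda<\infty$. Let $T<T^*$ and $T_1=\min\{T,\bar t\}$. By Fubini's theorem and \eqref{Bk},
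\[
\int_0^{T_1}\|F\|_\infty dt\le B(T_1)+\frac1{\log2}\int_0^{T_1}B(t)\frac{dt}t\le C(\ve+\Lambda).
\]
For $t\ge\bar t$ we have $\si(t)\ge\bar t$, and so $\int_{t-\bar t/2}^t\|F\|_\infty ds\le C_*\ve$. It follows that
\[
\int_{t_1}^{t_2}\|F\|_\infty dt\le C(\ve+\Lambda)+2C_*\ve P(\br)(t_2-t_1)\qquad(0\le t_1<t_2<T^*).
\]

We now argue as in Zlotnik's lemma \cite{Zl}. Let $\rho_1=(1+2C_*\ve)^{1/\ga}\br$, and suppose that $\rho>\rho_1$ at time $t_2$ on some particle path. Let $t_1<t_2$ be the last time at which $\rho=\rho_1$ on this path. On $(t_1,t_2)$ we have $P-\tP\ge2C_*\ve P(\br)$. Integrating
\begin{equation}\label{logrho}
\nu\frac d{dt}\log\rho=-(P-\tP)-F
\end{equation}
over this interval gives $\nu\log(\rho(t_2)/\rho_1)\le C(\ve+\Lambda)$. This proves \eqref{dens} for $t<T^*$.

\emph{Global existence.} Suppose that $T^*<\infty$. Then $h$ and $\si$ are bounded below on $[T^*/2,T^*)$. The bound on $A_1$, together with \eqref{reg} and \eqref{dens}, shows that the left side of \eqref{blow} is finite. This contradicts Lemma \ref{local}, so $T^*=\infty$.

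\emph{Large time behavior.} By \eqref{energy},
\[
\int\rho^{1/2}|u|^4dx\le\|\sqrt\rho u\|_2\|u\|_6^3\le CC_0^{1/2}\|\na u\|_2^3.
\]
So only the other two terms in \eqref{lim} need attention.

If $\tr=0$, then \eqref{Bk} and \eqref{Ktriv} give $\|\na u(t)\|_2^2\le C\cK(t)/t\le CC_0/t$. Also $\|\rho\|_\ga$ is bounded by \eqref{energy}, and $\|\rho\|_\infty\to0$ by \eqref{dens}. This proves \eqref{lim}.

If $\tr>0$, normalize at $\tilde t$ and let $d_\infty=\limsup_{t\to\infty}N(t)$. Then $d_\infty\le C_*\ve<d_0$. Given $d\in(d_\infty,d_0)$, choose $t_0\ge1$ so that $N\le d$ on $[t_0,\infty)$. For $f\in L^2$ we have $\|e^{t\Delta}f\|_Z\le\|e^{t\Delta}f\|_2\to0$ as $t\to\infty$. Hence \eqref{low} shows that $\ell\le Cd^2$ after increasing $t_0$. Then \eqref{high}, \eqref{aux} and Lemma \ref{smooth} give $N(t)\le Cd^2$ for all large $t$.

Letting $d\downarrow d_\infty$, we find $d_\infty\le Cd_\infty^2\le CC_*\ve d_\infty$. So $d_\infty=0$ if $\ve_0$ is small. In particular $\|\na u\|_2\to0$, $\|Sq\|_4\to0$ and $\|(1-S)q\|_2\to0$. Since $q$ and $Sq$ are bounded in $L^\infty$, it follows that $\|q\|_4\to0$. By \eqref{energy}, $q$ is also bounded in $L^2$. Interpolation gives \eqref{lim}.
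\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use $h\le\br$ and the layer cake estimate
\begin{equation}\label{cake}
\int\min\{P_0,tP_0^2\}dx\le C(\alpha)t^{\alpha-1}\|P_0\|_{L^{\alpha,\infty}}^\alpha\qquad(1<\alpha<2).
\end{equation}

(i) Take $V=S_ku_0$ with $k=(\br/t)^{1/2}$. By \eqref{besov} and \eqref{cake},
\[
\kappa(t)^2\le C\br^2\|u_0\|_{\Bh}^2+C\big(\br\|P_0\|_{L^{3/2,\infty}}\big)^{3/2}.
\]

(ii) Here the constants may depend on $a,\tr,\br$. Normalizing at $\tilde t$ changes the norms by bounded factors, so let $a=\tr=1$. Put $\zeta=\|u_0\|_{\Bh}+\|\rho_0-1\|_Z$. With $k=t^{-1/2}$ and $l=\min\{k,1\}$, take
\[
V=S_ku_0,\qquad p=P\big(1+S_l(\rho_0-1)\big).
\]
By \eqref{bern} and \eqref{Z1}, $p$ is admissible if $\zeta$ is small. Then \eqref{Z1} and \eqref{besov} give
\[
\cJ_t(V,p)\le C\zeta^2\big(k^{-1}+\si(t)l^{-1}+tk+tl\big)\le C\zeta^2t^{1/2}.
\]

(iii) By \eqref{Ktriv}, $\cK(t)^2\le CtC_0D_0$. Hence $\kappa^4\le C\br^3C_0D_0$.

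(iv) By \eqref{Ktriv} and $ah^\ga t\le1$,
\[
\kappa^2\le h^{3/2}t^{1/2}D_0\le a^{-1/2}h^{(3-\ga)/2}D_0\le a^{-1/2}\br^{(3-\ga)/2}D_0.
\]

(v) We may assume $a=1$. The scaling of Lemma \ref{scale} with $\varrho=\tau^{-1/\ga}$ preserves $a$ and both norms in (v). It is therefore enough to estimate $\kappa(1)^2\le\cK(1)$. Let $s=\frac12+\frac2{\ga+1}\in(\frac12,1)$ and $V=Su_0$. By \eqref{besov} and $H^{1/2}\subset L^3$,
\[
\|\na V\|_2+\|u_0-V\|_{L^2\cap L^3}\le C\|u_0\|_{\dot B^s_{2,\infty}}.
\]
Since $3(\ga+1)/2>3$, we have $\|(\rho_0-1)_+\|_3\le C$. Hence
\[
\int\rho_0|u_0-V|^2dx\le\|u_0-V\|_2^2+C\|u_0-V\|_3^2\le C\|u_0\|_{\dot B^s_{2,\infty}}^2.
\]
The pressure term is small by \eqref{cake} with $\alpha=3(\ga+1)/(2\ga)\in(1,2)$.
\end{proof}

The last proof uses the radial form of the classical relation between $\log\rho$ and $\Delta^{-1}\dv(\rho u)$; see \cite{L}. For norm inflation results in critical $L^p$ Besov spaces, see \cite{CMZ2}.

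\begin{proof}[Proof of Theorem \ref{th2}]
We may assume $\eta\le1$. Let $\rho_0=\tr$ if $\tr>0$, and let $\rho_0=e^{-|x|^2/d^2}$ with $d>0$ small and fixed if $\tr=0$. Choose $0\le\phi\in C_c^\infty((1,2))$ with $\int_1^2\phi\,dr=1$, and put
\[
\varphi_j(x)=2^j\phi(2^j|x|)\frac x{|x|},\qquad u_0=-n^{-3/4}\sum_{j=n+1}^{2n}\varphi_j.
\]
Conditions \eqref{data} and \eqref{comp} hold, with $g$ a Schwartz function. For $i\le j$,
\[
|\langle\varphi_i,\varphi_j\rangle_{\dot H^{1/2}}|\le\|\na\varphi_i\|_2\|\varphi_j\|_2\le C(\phi)2^{(i-j)/2}.
\]
Hence $\|u_0\|_{H^{1/2}}^2\le C(\phi)n^{-1/2}$. If $d$ is small, then for all large $n$ we have $C_0+\|u_0\|_{H^{1/2}}\le\eta$, and case (i) or (ii) of Corollary \ref{cor} applies.

By uniqueness, the global solution is spherically symmetric: $u=w(r,t)x/r$ with $r=|x|$ and $w(0,t)=0$. The origin is a particle path, and the momentum equation reads
\[
F_r=(\rho w)_t+(\rho w^2)_r+\frac{2\rho w^2}r.
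\]
Suppose that $\rho\le A$ on $\R^3\times[0,1]$, and let $J(t)=\int_0^\infty\rho w\,dr$. We split this integral at $r=1$ and use $|\na u|^2\ge2w^2/r^2$ and \eqref{energy}. This shows that it converges absolutely, and that
\[
|J(t)|\le CA\|\na u(t)\|_2+C(AC_0)^{1/2}.
\]
By \eqref{energy} there is $t_1\in(0,1)$ with $\mu\|\na u(t_1)\|_2^2\le1$. So $|J(t_1)|\le C(A+1)$.

The functions $F$ and $\rho w^2$ tend to zero as $r\to\infty$, uniformly on $[0,1]$. Integrating the radial equation over $(0,\infty)\times(0,t_1)$ therefore gives
\[
-\int_0^{t_1}F(0,t)dt\ge J(t_1)-J(0).
\]
For large $n$ we have $-J(0)\ge\frac12\rho_0(0)n^{1/4}$. By \eqref{logrho} at the origin,
\[
\nu\log\frac A{\rho_0(0)}\ge\frac12\rho_0(0)n^{1/4}-C(A+1)-P(A).
\]
This is impossible for large $n$.
\end{proof}

\end{document}
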